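# Broadcast relay channels: a larger inner bound and new capacity regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single-letter inner bound for the discrete memoryless broadcast relay channel with two relays. It contains the three regions of Behboodi and Piantanida, the first of which needs a correction. It also contains the distributed decode–forward region of Lim, Kim and Kim. Together with a new converse, it determines the capacity region of a class of physically degraded two-relay channels. This class includes the previously solved semi-degraded channels, and every physically degraded common-relay channel with at least one deterministic destination.

On an explicit channel in the class, suppose the weak destination is served at its maximal rate $\log q$. The earlier inner bounds, even after multi-letter extension, give the strong destination at most $\frac12\log q$. The earlier outer bounds allow $\log q$. The true value is $\frac23\log q+o(1)$.

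## 1. Model and previous results

A broadcast relay channel (BRC) is a memoryless channel $p(y_1,z_1,y_2,z_2|x,x_1,x_2)$ on finite alphabets. The source sends $X$. For $r=1,2$, relay $r$ sends $X_{ri}$, a function of $Z_r^{i-1}$. Destination $r$ observes $Y_r$ and decodes $(M_0,M_r)$. The messages are independent and uniform, with rates $R_0,R_1,R_2$. The capacity region $\mathcal C$ is the closure of the set of rates achievable with vanishing average error.

Logarithms are binary and juxtaposition denotes tuples. We write
$$\Sigma=R_0+R_1+R_2,\qquad R_c=R_0+R_2,\qquad \bar r=3-r.$$
Channel outputs always depend on the source's auxiliary variables only through the channel inputs.

### 1.1 The Behboodi–Piantanida regions

Theorems 1–3 of [1] give inner bounds in which each relay uses decode–forward (DF) or compress–forward (CF). We state them in the form derived in Appendices A–C of [1], before Fourier–Motzkin elimination.

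Take auxiliaries $V_0,U_0,\dots,U_4$ with $X_1-V_0-X_2$ a Markov chain. Put $\Omega=(V_0,U_0)$ and
$$\gamma_r=I(U_r;X_{\bar r}|\Omega X_r),\qquad \delta_r=I(U_{r+2};X_{\bar r}U_{\bar r}|\Omega X_rU_r).$$
The DF–DF region consists of the rates with $R_0+R_r\le s_0+s_r+s_{r+2}$ and $\Sigma\le\sum_{i=0}^4s_i$. Here $s_i,t_i\ge0$ and $a_i=t_i-s_i$ satisfy the covering conditions
$$
\begin{aligned}
&a_0\ge I(U_0;X_1X_2|V_0),\\
&a_r\ge\gamma_r,\qquad a_1+a_2\ge\gamma_1+\gamma_2+I(U_1;U_2|\Omega X_1X_2),\\
&a_{r+2}\ge\delta_r,\qquad a_3+a_4\ge\delta_1+\delta_2+I(U_3;U_4|\Omega X_1X_2U_1U_2),
\end{aligned}\tag{1}
$$
the relay conditions
$$t_r\le I(U_r;Z_r|\Omega X_r),\qquad t_0+t_r\le I(U_0U_r;Z_r|V_0X_r)+I(U_0;X_r|V_0),\tag{2}$$
and the destination conditions
$$
\begin{aligned}
t_{r+2}&\le I(U_{r+2};Y_r|\Omega X_rU_r),\\
t_r+t_{r+2}&\le I(X_rU_rU_{r+2};Y_r|\Omega),\\
t_0+t_r+t_{r+2}&\le I(\Omega X_rU_rU_{r+2};Y_r)+I(U_0;X_r|V_0).
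\end{aligned}\tag{3}
$$

If relay $r$ uses CF, its input is an independent variable $K_r$. It has a test channel $p(\hat z_r|z_r,k_r)$ with
$$I(Z_r;\hat Z_r|K_rY_r)\le I(K_r;Y_r).\tag{4}$$
In (1)–(3) one then takes $X_r$ constant, deletes (2) for that relay, and replaces $Y_r$ by $(Y_r,K_r,\hat Z_r)$. With $U_3,U_4$ constant, this covers the CF–DF and CF–CF systems of [1].

Let $\mathcal R_{\rm BP}$ be the union over all choices. As noted in [1], it includes the region of Kramer, Gastpar and Gupta [2].

**A correction.** The terms $\delta_r$ are missing in [1]. They are needed because the $U_{r+2}$ codeword must be jointly typical with the other user's codewords. Without them, Theorem 1 of [1] is false.

To see this, let $X$ be binary and let all four outputs equal $X$. Let $U_1=U_4=X$ be uniform, and let all other variables be constant. The printed inequalities then admit $(R_0,R_1,R_2)=(0,1,1)$, although $\Sigma\le1$ on this channel. We therefore compare with the corrected system.

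### 1.2 Distributed decode–forward

Lim, Kim and Kim [3, Theorem 2] proved an inner bound $\mathcal R_{\rm DDF}$ for private messages ($R_0=0$). Let $v$ range over the four non-source nodes. Node $v$ has input $X_v$ (constant for destinations), output $O_v$, auxiliary $U_v$ and rate $R_v$ (zero for relays). Expanded into entropies, their bound is
$$\sum_{v\in S}R_v\le f(S):=H(X_SU_S|Q)-\sum_{v\in S}\big[H(X_v|Q)+H(U_v|X_vO_vQ)\big]\tag{5}$$
for every set $S$ of nodes that contains a destination.

### 1.3 Degraded channels

The *physically degraded common-relay channel* has one relay and law
$$p(z_1|x,x_1)\,p(y_1|z_1,x_1)\,p(y_2|y_1).$$
Bhaskaran [4] solved the Gaussian case. The discrete case is left open in [1, Theorems 8–9], and again by Wang, Wu and Ma [5, Theorem 1]. The inner bound of [5] is a special case of the DF–DF system. The converse in [5] establishes
$$
\begin{aligned}
R_c&\le I(WU;Y_2), & R_1&\le I(XX_1;Y_1|WU),\\
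R_1&\le I(X;Z_1|WUX_1), & \Sigma&\le I(X;Z_1|WX_1)
\end{aligned}\tag{6}
$$
for some $p(w,u,x,x_1)$. These inequalities imply the outer bounds stated for this channel in both papers.

Capacity is known for the *semi-degraded* channel, in which the relay lies between the two destinations in the degradation order [1, Theorem 7], [5, Theorem 2].

To our knowledge, these are the best previously known bounds for these problems.

## 2. New results

### 2.1 The inner bound

A **design** consists of the following data.

1. A finite family $A=(A_j)_{j\in J}$ of finite random variables, jointly distributed with $X$, and numbers $\phi_j,\mu_j\ge0$.
2. Finitely many *links* $e=(j,l,d)$, with $j,l\in J$, an integer lag $d\ge1$ and a rate $c_e\ge0$. We write $c_j$ for the total rate of the links $(j,\cdot,\cdot)$.
3. For each $r$, a relay schedule $\tau_r:J\to(\mathbb R\setminus\{0\})\cup\{\infty\}$ and a destination set $E_r\subseteq J$.
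4. Variables $K_1,K_2$ such that $(A,X),K_1,K_2$ are independent, and test channels satisfying (4). The input $X_r$ is a function of $K_r$ and $(A_j:\tau_r(j)<0)$.

The interpretation is as follows. Block $b$ is sent at time $b$, and relay $r$ decodes the block-$b$ sequence $A_j[b]$ at time $b+\tau_r(j)$. Destination $r$ decodes $A_{E_r}$ backwards in time. A link is a set of parity checks joining $A_j[b]$ to $A_l[b+d]$.

A design has the following **decoding steps** $(\mathcal N,\mathcal T,O,u)$.

- For relay $r$ and each finite value $\theta$ of $\tau_r$, take $\mathcal N=\{\tau_r=\theta\}$ and $\mathcal T=\{\tau_r\le\theta\}$. Take $O=(Z_r,K_r)$ if $\theta>0$, and $O$ constant otherwise. Put
$$u(j)=\sum_{e=(j,l,d):\ \tau_r(l)+d<\theta}c_e\ +\sum_{e=(l,j,d):\ \tau_r(l)-d<\theta}c_e .$$
- For destination $r$, take $\mathcal N=\mathcal T=E_r$ and $O=(Y_r,K_r,\hat Z_r)$. Put
$$u(j)=\sum_{e=(j,l,d):\ l\in E_r}c_e.$$

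The design is **admissible** if
$$\sum_{j\in S}(\phi_j+\mu_j+c_j)\le H(A_S)\quad\text{for all }S\subseteq J,\tag{E}$$
$$\sum_{j\in S}(\phi_j+u(j))\ge H(A_S|A_{\mathcal T\setminus S},O)\quad\text{for all steps and all }S\subseteq\mathcal N.\tag{D}$$

Write $\mu(S)=\sum_{j\in S}\mu_j$. Let $\mathcal R^*$ be the closed convex hull of the nonnegative triples that satisfy
$$R_0+R_1\le\mu(E_1),\qquad R_0+R_2\le\mu(E_2),\qquad \Sigma\le\mu(E_1\cup E_2)\tag{7}$$
for some admissible design.

**Theorem 1.** For every BRC,
$$\mathcal R_{\rm BP}\cup\mathcal R_{\rm DDF}\subseteq\mathcal R^*\subseteq\mathcal C .$$

### 2.2 Capacity regions

Call a BRC a **cascade** if its law is
$$p(z_1|x,x_1,x_2)\,p(y_1|z_1,x_1,x_2)\,p(z_2|y_1,x_2)\,p(y_2|z_2,x_2).$$
For an information quantity $\Gamma$, let $\mathcal P(\Gamma)$ be the set of nonnegative triples with
$$
\begin{aligned}
R_c&\le\min\{I(WU;Y_2),\ I(WU;Z_2|X_2)\},\\
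R_1&\le I(XX_1;Y_1|WU),\\
R_1+\max\{R_c,\Gamma\}&\le I(X;Z_1|WX_1)
\end{aligned}\tag{8}
$$
for some $p(w,u,x,x_1,x_2)$ in which $X_2$ is a function of $W$. Put
$$\Gamma_{\rm in}=I(U;X_1Z_1|W),\qquad \Gamma_{\rm out}=\max\{I(U;Y_1|W),\ I(U;Z_1|WX_1)\}.$$

**Theorem 2.** For every cascade,
$$\mathcal P(\Gamma_{\rm in})\subseteq\mathcal R^*\subseteq\mathcal C\subseteq\mathcal P(\Gamma_{\rm out}).$$
It suffices to let $W$ and $U$ each take at most $|\mathcal X||\mathcal X_1||\mathcal X_2|+8$ values. All four regions coincide in each of the following cases.

- **(a)** Some function $G=g(X,X_1,X_2)$ of the inputs is also a function of $(Y_1,X_2)$, and $p(z_2|y_1,x_2)$ depends only on $(G,x_2)$.
- **(b)** $X=(X',X'')$ and $Z_1=(Y_1,Z'')$, with law $p(y_1|x',x_1,x_2)p(z''|x'')$, and $X_1$ is a function of $(Y_1,X_2)$.

The physically degraded common-relay channel is the cascade with $X_2$ constant and $Z_2=Y_2$. Case (a) therefore gives its capacity region whenever $Y_1$ or $Y_2$ is a deterministic function of the inputs.

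Case (b) with $X_1$ and $X''$ constant is the semi-degraded channel, with its relay numbered 2. Here we use the fact that capacity depends only on the joint law of each destination's output with the relay outputs. Thus Theorem 2 extends [1, Theorem 7].

### 2.3 Both improvements are strict

Let $q\ge4$ be a prime power and put $\ell=\log q$. The **point–line channel** is defined as follows.

- The source sends $X=(X',X'')\in\mathbb F_q^2$.
- Relay 1 observes $Z_1=X$ and sends a point $X_1=P\in\mathbb F_q^2$.
- Let $\Lambda$ be the line through $P$ with slope $X'$. Destination 1 observes $Y_1=(P,\Lambda)$.
- Destination 2 observes $\Lambda$ through an erasure channel with erasure probability $1/2$.
- Relay 2 has no effect: $X_2$ is constant.

This is a physically degraded common-relay channel satisfying (a). The largest achievable value of $R_c$ is $\ell$.

Marton's bound was recently shown to be suboptimal [6], so applying a single-letter bound to blocks of symbols can enlarge it. We allow the earlier bounds this advantage. For every $k\ge1$, evaluate $\mathcal R_{\rm BP}$, $\mathcal R_{\rm DDF}$ and the inner bounds of [1, Theorem 9] and [5, Theorem 1] on the $k$-fold product channel, and divide by $k$. Let $\mathcal R_{\rm old}$ be the closed convex hull of all these regions. Relay 2 may be given any observation.

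**Theorem 3.** On the point–line channel, consider rate triples with $R_c=\ell$.

1. Every such triple in $\mathcal R_{\rm old}$ has $R_1\le\frac12\ell$.
2. The largest $R_1$ in $\mathcal C=\mathcal R^*$ lies between $\frac23\ell$ and $\frac23\ell+\frac13\log(1+3q^{-1/3})$. In particular, it is less than $\ell$.
3. The outer bound (6) permits $R_1=\ell$.

### 2.4 Scope and sources of ideas

We do not determine the capacity of every cascade. We also claim no improvement for broadcast channels without relays.

The achievability proof uses random binning in the manner of Yassaee, Aref and Gohari [7]. Precoding across blocks comes from [3], and the use of an outer Marton code comes from Kannan, Raja and Viswanath [8]. Lee and Chung [9] give a general framework for deriving random-coding bounds on unfolded networks. Our comparison is with explicit regions, not with everything derivable in such frameworks.

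The converse uses the auxiliaries of [5], extended to two relays. Its new term is $I(U;Y_1|W)$. Incident point–line pairs are a standard example of mutual information that cannot be extracted [10].

## 3. Achievability of $\mathcal R^*$

**Lemma 1.** Suppose $\sum_{j\in S}\beta_j\le H(A_S)$ for all $S\subseteq J$. Let $A^n$ be i.i.d. Let $\psi_j$ be independent uniformly random maps from $\mathcal A_j^n$ to strings of $n_j\le n\beta_j$ bits. Then
$$H\big((\psi_j(A_j^n))_{j\in J}\,\big|\,\psi\big)\ge\sum_jn_j-o(n).$$

*Proof.* With probability $1-o(1)$, we have $p(A_S^n)\le2^{-nH(A_S)+n^{2/3}}$ for all $S$. Condition on this event. Two independent samples then agree on $S$ with probability at most $2^{-nH(A_S)+o(n)}$.

Split according to the exact set $S$ on which the two samples agree. Averaged over $\psi$, their hashes collide with probability at most
$$\sum_S2^{-nH(A_S)+o(n)}\,2^{-\sum_{j\notin S}n_j}\le2^{-\sum_jn_j+o(n)}.$$
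Shannon entropy is at least minus the logarithm of the collision probability. Jensen's inequality therefore proves the bound under the conditioning. By concavity of entropy, removing the conditioning costs $o(n)$. ∎

Fix an admissible design and $\varepsilon>0$. Constants in $O(\cdot)$ depend only on the design.

**Step 1: slack in (4).** If $I(K_r;Y_r)=0$, then (4) gives $I(A;\hat Z_r|K_rY_r)=0$. We can then make $\hat Z_r$ constant without affecting (D).

Otherwise, erase $\hat Z_r$ independently with a small probability. This makes (4) strict and increases the right sides of (D) by less than $\varepsilon/4$.

**Step 2: an experiment with public side information.** Use $B$ blocks of length $n$ and put $N=nB$. Draw all symbols $(A,X)$ i.i.d. The source transmits the resulting $X^N$.

Let $d_0\ge1$ bound all lags. Call the first and last $d_0$ blocks *boundary* blocks, and the others *interior* blocks. For each block $b$, draw the following independent uniformly random maps:

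- $f_{jb}$, $f'_{jb}$ and $m_{jb}$ on $\mathcal A_j^n$, with $\lfloor n\phi_j\rfloor$, $\lceil n\varepsilon\rceil$ and $\lfloor n\mu_j\rfloor$ output bits respectively;
- for each link $e=(j,l,d)$, maps $g_{eb}$ on $\mathcal A_j^n$ and $h_{eb}$ on $\mathcal A_l^n$, each with $\lfloor nc_e\rfloor$ output bits.

Let $\Psi$ consist of these maps and independent CF codebooks for each block. Before transmission, give every node a variable $F$ consisting of:

- $\Psi$ and the boundary sequences $A[b]$;
- all values $f_{jb}(A_j[b])$ and $f'_{jb}(A_j[b])$;
- all checks $g_{eb}(A_j[b])\oplus h_{eb}(A_l[b+d])$ with $b+d\le B$.

Let $L$ be the list of the values $m_{jb}(A_j[b])$ over the interior blocks.

**Step 3: decoding.** First suppose that the relays form their inputs from the true sequences $A_j[b]$. All transmitted and received sequences are then independent of the hash maps.

Each relay runs the usual CF procedure [11, Theorem 6], [12, §16.7] through $K_r$. It uses a quantization rate $\hat\rho$ and a bin rate $\rho$ with
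$$\hat\rho>I(Z_r;\hat Z_r|K_r),\qquad \rho<I(K_r;Y_r),\qquad \hat\rho-\rho<I(\hat Z_r;Y_r|K_r).$$
Such rates exist when (4) is strict. If $\hat Z_r$ is constant, a single $K_r$-codeword is used instead.

The codebooks are fresh in each block, so within a block the variables $A,X,K_1,K_2$ and the outputs are i.i.d. with the design law. The standard CF analysis therefore applies. With probability tending to one, destination $r$ recovers $K_r[b]$ and $\hat Z_r[b]$ for all $b<B$, and they are jointly typical with $(A[b],Y_r[b])$.

Each relay performs its decoding steps in order of the times $b+\tau_r(j)$. Each destination proceeds in decreasing order of $b$.

Consider a step on an interior block $b$, and suppose the node's earlier steps were correct. The node knows $A_{\mathcal T\setminus\mathcal N}[b]$ and $O[b]$. It also knows the other end of every link counted in $u(j)$. Hence it knows at least $n(\phi_j+u(j)+\varepsilon)-O(1)$ hash bits of $A_j[b]$ for each $j\in\mathcal N$. It looks for the unique jointly typical $A_{\mathcal N}[b]$ with these hashes.

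Take the typicality parameter small enough. By (D) and Step 1, the number of typical candidates that differ from the truth exactly on a nonempty set $S$ is at most
$$2^{\,n\left(\sum_{j\in S}(\phi_j+u(j))+\varepsilon/2\right)}.$$
The expected number of these with matching hashes is at most $2^{-n\varepsilon/2+O(1)}$. For fixed $B$, all steps thus succeed with probability tending to one.

In the real experiment, the relays use their estimates in place of the true sequences. The two experiments agree until the first error. So in the real experiment too, destination $r$ recovers all of $A_{E_r}$ with probability tending to one.

**Step 4: $L$ is nearly uniform given $F$.** Write $|\cdot|$ for length in bits. For an interior block $b$, let $\Theta_b$ list its $f$-values, its $m$-values, and the checks that start in block $b$.

Given $\Psi$ and the sequences of later blocks, $\Theta_b$ is a fixed translate of the $(f,m,g)$-hashes of $A[b]$. By (E) and Lemma 1,
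$$H(\Theta_b|\Psi,A[b+1],\dots,A[B])\ge|\Theta_b|-o(n).$$
The later $\Theta_{b'}$ are functions of these conditioning variables. By the chain rule in decreasing order of $b$, the list of all the $\Theta_b$ has entropy, given $\Psi$, within $o(n)B$ of its length. The same therefore holds for $L$, given $\Psi$ and the other entries of that list.

What remains of $F$ is determined by the $f'$-values, the boundary sequences and the checks starting in boundary blocks. These have at most $|J|B(n\varepsilon+1)+O(n)$ bits. Taking $B\ge1/\varepsilon$ and then $n$ large gives
$$H(L|F)\ge|L|-O(\varepsilon)N.$$

**Step 5: removing the side information.** The deficit $|L|-H(L|F=\mathsf f)$ is nonnegative. By Markov's inequality, there is a value $\mathsf f$ for which this deficit is $O(\varepsilon)N$ and the conditional error probability is at most $\varepsilon$. Fix this value.

The relays now apply fixed causal maps. These maps induce a broadcast channel from $X^N$ to $(Y_1^N,Y_2^N)$, and repeated use of it is memoryless. Given $F=\mathsf f$, its outputs depend on $L$ only through $X^N$.

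Split $L$ into $L_0,L_1,L_2$ according to whether $j$ lies in $E_1\cap E_2$, $E_1\setminus E_2$ or $E_2\setminus E_1$, and discard the rest. Let $\nu_0,\nu_1,\nu_2$ be the $\mu$-weights of these three sets.

Put $I_0=\min_rI(L_0;Y_r^N)$. Marton's theorem with a common message [13], [14] shows that all rates satisfying
$$
\begin{aligned}
NR_0&\le I_0,\qquad N(R_0+R_r)\le I(L_0L_r;Y_r^N),\\
N\Sigma&\le I_0+I(L_1;Y_1^N|L_0)+I(L_2;Y_2^N|L_0)-I(L_1;L_2|L_0)
\end{aligned}
$$
belong to $\mathcal C$. By near-uniformity and Fano's inequality, the right sides are at least $N\nu_0$, $N(\nu_0+\nu_r)$ and $N(\nu_0+\nu_1+\nu_2)$ respectively, less $O(\varepsilon)N$. Letting $\varepsilon\to0$ gives $(\nu_0,\nu_1,\nu_2)\in\mathcal C$.

Now take any triple satisfying (7). If $R_0\ge\nu_0$, copy the excess common bits into both private messages. If $R_0<\nu_0$, then (7) gives $\sum_r(R_r-\nu_r)^+\le\nu_0-R_0$, so the excess private bits fit in the common message. Time sharing completes the proof that $\mathcal R^*\subseteq\mathcal C$. ∎

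The final code is a code for a memoryless broadcast channel. By [15], the same rates are therefore achievable under the maximal error criterion of [1].

## 4. The earlier regions are contained in $\mathcal R^*$

### 4.1 Designs in superposition form

Let $J$ be partially ordered, with a variable $V_j$ for each $j\in J$. Put $h_j=H(V_j|V_i:i\prec j)$. For a down-set $S$, define
$$D(S)=\sum_{j\in S}h_j-H(V_S).$$
Adding a new maximal element $j$ to $S$ increases $D$ by $I(V_j;V_S|V_i:i\prec j)\ge0$.

**Lemma 2.** Let $A_j=(V_i:i\preceq j)$, and fix all data of a design except $\phi$. Suppose every set $\mathcal T$ is a down-set. Suppose real numbers $\rho_j$ satisfy
$$\sum_{j\in S}(\rho_j-\mu_j-c_j)\ge D(S)\tag{E′}$$
for all down-sets $S$. Suppose also that
$$\sum_{j\in S}(\rho_j-u(j))\le I(V_S;O|V_{\mathcal T\setminus S})+D(\mathcal T)-D(\mathcal T\setminus S)\tag{D′}$$
for all steps and all $S\subseteq\mathcal N$ such that $\mathcal T\setminus S$ is a down-set. Then the rates (7) lie in $\mathcal R^*$.

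*Proof.* Append independent uniform randomness to each $V_j$ until $h_j\ge\rho_j$. This changes neither $D$ nor the mutual informations in (D′). Set $\phi_j=h_j-\rho_j$. Then (E′) and (D′) are exactly (E) and (D) for the indicated sets.

For a general $S$ in (E), pass to its downward closure. This preserves the right side and does not decrease the left side.

For a general $S$ in (D), remove from $S$ the downward closure of $\mathcal T\setminus S$. This preserves the right side and does not increase the left side. ∎

The right side of (D′) is nonnegative and increasing in $S$. Below, we name indices by their variables. Unspecified $\mu_j$ are zero, unspecified schedule values are $\infty$, and unspecified $K_r,\hat Z_r$ are constant.

### 4.2 Proof that $\mathcal R_{\rm BP}\subseteq\mathcal R^*$

Given a solution of (1)–(3), use the following design.

| Variable | Immediate predecessors | $\rho$ | $\mu$ | Outgoing link |
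|---|---|---|---|---|
| $V_0$ | none | $t_0$ | $s_0$ | none |
| $U_0$ | $V_0$ | $t_0$ | $0$ | $(U_0,V_0,1)$, rate $t_0$ |
| $X_r$ | $V_0$ | $t_r$ | $s_r$ | none |
| $U_r$ | $U_0,X_r$ | $t_r$ | $0$ | $(U_r,X_r,1)$, rate $t_r$ |
| $U_{r+2}$ | $U_r$ | $t_{r+2}$ | $s_{r+2}$ | none |

Let $E_r=\{V_0,U_0,X_r,U_r,U_{r+2}\}$. A DF relay has $\tau_r=-\frac14$ on $V_0,X_r$ and $\tau_r=\frac14$ on $U_0,U_r$. A CF relay decodes nothing and keeps its $K_r$ and $\hat Z_r$.

*Condition (E′).* Build a down-set in the order $V_0,X_1,X_2,U_0,U_1,U_2,U_3,U_4$. The first three variables add nothing to $D$. By (1):

- $U_0$ adds at most $a_0$;
- those of $U_1,U_2$ that are present add at most the sum of their $a_i$;
- the same holds for $U_3,U_4$.

On the left of (E′), the variables $V_0$, $X_r$ and $U_{r+2}$ contribute $a_0$, $a_r$ and $a_{r+2}$, and the others contribute zero. Since $V_0\prec U_0$ and $X_r\prec U_r$, (E′) holds.

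*Condition (D′).* In a relay's first step, the left side is zero. In its second step, the nonempty sets are $\{U_r\}$ and $\{U_0,U_r\}$, and the conditions are (2).

At destination $r$, the left side for nonempty $S$ is $t_{r+2}$, $t_r+t_{r+2}$ or $t_0+t_r+t_{r+2}$. The smallest sets giving these expressions are $\{U_{r+2}\}$, $\{X_r,U_r,U_{r+2}\}$ and $E_r$. For these sets, (D′) follows from (3). Monotonicity covers the others.

Finally, $\mu(E_r)=s_0+s_r+s_{r+2}$ and $\mu(E_1\cup E_2)=\sum_is_i$. ∎

### 4.3 Proof that $\mathcal R_{\rm DDF}\subseteq\mathcal R^*$

We first arrange that (5) also holds for sets containing only relays. Let $S_0$ minimize $f$ over such sets, including the empty set, so that $f(S_0)\le0$. Replace $Q$ by $(Q,X_{S_0},U_{S_0})$. Since conditioning reduces entropy, the new function satisfies
$$f_{\rm new}(S)\ge f(S\cup S_0)-f(S_0).$$
This is nonnegative if $S$ contains only relays. Otherwise it is at least $\sum_{v\in S}R_v$.

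Now use these variables:

- $Q$, with $\phi=H(Q)$;
- $(Q,X_v)$ for each relay $v$, with $\phi=0$;
- $A_v=(Q,X_v,U_v)$ for each node $v$, with $\phi=H(U_v|X_vO_vQ)$ and $\mu=R_v$.

For each relay $v$, link $A_v$ to $(Q,X_v)$ with lag 1 and rate $H(X_v|Q)$. That relay decodes $Q$, $(Q,X_v)$ and $A_v$ at times $-\frac12$, $-\frac14$ and $\frac14$. Destination $v$ decodes $\{Q,A_v\}$.

Condition (D) holds by the choice of $\phi$ and of the link rates. Condition (E) follows from (5) for all $S$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 Inner bound

Take rates satisfying (8) with $\Gamma=\Gamma_{\rm in}$. Put
$$\iota=I(U;X_1|W),\qquad\omega=I(W;Z_2|X_2),\qquad\sigma=R_1+\iota.$$
Apply Lemma 2 to the following design.

| Variable | Immediate predecessors | $\rho$ | $\mu$ | $\tau_1$ | $\tau_2$ |
|---|---|---|---|---|---|
| $X_2$ | none | $R_c$ | $R_c$ | $-1/4$ | $-1/4$ |
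| $W$ | $X_2$ | $\omega$ | $0$ | $-1/4$ | $1/4$ |
| $U$ | $W$ | $R_c$ | $0$ | $1/4$ | $3/2$ |
| $X_1$ | $W$ | $\sigma$ | $R_1$ | $-1/4$ | $\infty$ |
| $X$ | $U,X_1$ | $\sigma$ | $0$ | $1/4$ | $\infty$ |

The links are $(U,X_2,2)$, $(U,W,1)$ and $(X,X_1,1)$, with rates $R_c$, $\omega$ and $\sigma$ respectively. Let $E_1=J$ and $E_2=\{X_2,W,U\}$.

This design charges the cost $\iota$ of correlating $U$ with $X_1$ to the private codebooks. In (1), that cost falls on the common layer.

*Condition (E′).* In table order, the summands are $0,\omega,-\omega,\iota,0$. We have $D(S)=\iota$ if $S$ contains both $U$ and $X_1$, and $D(S)=0$ otherwise. Since $W\prec U$, (E′) holds.

*Relay 1.* In its first step, the left side of (D′) is zero. Its second step requires
$$\sigma\le I(X;Z_1|WUX_1),\qquad R_c+\sigma\le I(X;Z_1|WX_1)+\iota.$$
By the chain rule, $I(X;Z_1|WUX_1)-\iota=I(X;Z_1|WX_1)-\Gamma_{\rm in}$. These two requirements are therefore the last line of (8).

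*Relay 2.* Its three steps require $0\le0$, $\omega\le I(W;Z_2|X_2)$ and $R_c-\omega\le I(U;Z_2|W)$. The last follows from the first line of (8).

*Destinations.* In table order, the summands in (D′) are $R_c,\omega,-\omega,\sigma,0$. A relevant set that contains $W$ also contains $U$.

At destination 2, the only nontrivial condition is $R_c\le I(WU;Y_2)$. At destination 1, monotonicity leaves only the sets $\{X_1,X\}$ and $J$. They require
$$R_1\le I(XX_1;Y_1|WU),\qquad R_c+R_1\le I(XX_1X_2;Y_1).$$
The first is in (8). The second follows from the first, because $R_c\le I(WU;Z_2|X_2)\le I(WU;Y_1)$.

Since $\mu(E_2)=R_c$ and $\mu(E_1)=\Sigma$, we obtain $\mathcal P(\Gamma_{\rm in})\subseteq\mathcal R^*$.

### 5.2 Cardinalities

All quantities in (8), for either choice of $\Gamma$, are determined by the input law and eight conditional entropies:

- those of $Y_1$, $Y_2$, $Z_2$, $X_1$ and $(X_1,Z_1)$ given $(W,U)$;
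- those of $Y_1$, $X_1$ and $(X_1,Z_1)$ given $W$.

Apply Carathéodory's theorem first to $U$, separately for each value of $W$, and then to $W$. This gives the stated cardinality bounds. In particular, both regions are compact.

### 5.3 Outer bound

Consider length-$n$ codes with vanishing error. Put $M=(M_0,M_2)$, $Y_i^*=(Y_{1i},Z_{2i},Y_{2i})$ and $W_i=(Y^*_1,\dots,Y^*_{i-1})$. Then $X_{2i}$ is a function of $W_i$, and $X_{1i}$ is a function of $Z_1^{i-1}$.

The chain rule, memorylessness and the cascade factorization give
$$
\begin{aligned}
I(M;Y_2^n)&\le\textstyle\sum_iI(W_iM;Y_{2i}),\\
I(M;Z_2^nY_2^n)&=\textstyle\sum_iI(M;Z_{2i}|Z_2^{i-1}Y_2^{i-1})\le\sum_iI(W_iM;Z_{2i}|X_{2i}),\\
I(M_1;Y^{*n}|M)&=\textstyle\sum_iI(M_1;Y_{1i}|W_iM)\le\sum_iI(X_iX_{1i};Y_{1i}|W_iM),\\
I(M_1;Y^{*n}Z_1^n|M)&=\textstyle\sum_iI(M_1;Z_{1i}|W_iMZ_1^{i-1})\le\sum_iI(X_i;Z_{1i}|W_iMX_{1i}),\\
I(MM_1;Y^{*n}Z_1^n)&=\textstyle\sum_iI(MM_1;Z_{1i}|W_iZ_1^{i-1})\le\sum_iI(X_i;Z_{1i}|W_iX_{1i}).
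\end{aligned}
$$
By Fano's inequality, the five left sides equal $H(M)$, $H(M)$, $H(M_1)$, $H(M_1)$ and $H(M)+H(M_1)$, up to $o(n)$.

We also use a *lower* bound on the entropy of $M$:
$$H(M)\ge I(M;Y^{*n})=\sum_iI(M;Y_{1i}|W_i).\tag{9}$$

Let $Q$ be an independent uniform time index, and put $W=(Q,W_Q)$ and $U=M$. Up to $o(1)$, the first three inequalities give the first two lines of (8). Also up to $o(1)$, the quantity $I(X;Z_1|WX_1)$ is at least:

- $R_1+I(U;Z_1|WX_1)$, by the fourth inequality and the chain rule;
- $R_1+R_c$, by the fifth inequality;
- $R_1+I(U;Y_1|W)$, by the fifth inequality together with (9).

Compactness now gives $\mathcal C\subseteq\mathcal P(\Gamma_{\rm out})$.

### 5.4 When the bounds meet

Take any law in the definition of $\mathcal P(\Gamma_{\rm out})$. We modify it so that no right side of (8) decreases and the new $\Gamma_{\rm in}$ is at most the old $I(U;Y_1|W)$. This proves $\mathcal P(\Gamma_{\rm out})\subseteq\mathcal P(\Gamma_{\rm in})$.

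*Case (a).* Replace the law by $p(w,x,x_1,x_2)\,p(u|w,g)$. The law of $(W,X,X_1,X_2)$ is unchanged, and so is the law of $(W,U,G,Z_2,Y_2)$. The right sides in the first and third lines of (8) are therefore unchanged.

For the second line, write
$$I(XX_1;Y_1|WU)=H(G|WU)+H(Y_1|WUG)-H(Y_1|XX_1X_2).$$
Only the middle term changes. It becomes $H(Y_1|WG)$, which is no smaller.

Under the new law, $\Gamma_{\rm in}\le I(U;G|W)$ by data processing. The quantity $I(U;G|W)$ is the same under both laws. Under the old law it is at most $I(U;Y_1|W)$, because $G$ is a function of $(Y_1,W)$.

*Case (b).* Let $C''$ be the capacity of $p(z''|x'')$. Replace $X''$ by a capacity-achieving input, independent of the auxiliaries and the other inputs. The first two lines of (8) are unchanged.

Under the old law,
$$I(X;Z_1|WX_1)\le I(X';Y_1|WX_1)+C'',$$
and the new law attains the right side. Since $X_1$ is a function of $(Y_1,W)$, the new $\Gamma_{\rm in}$ equals $I(U;Y_1|W)$. ∎

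## 6. Proof of Theorem 3

There are $q^2$ non-vertical lines. Each contains $q$ points, and each point lies on $q$ of them. Given $P$, the variables $X'$ and $\Lambda$ determine each other.

### 6.1 The earlier outer bound

In (6), take independent uniform inputs, $W$ constant and $U=\Lambda$. The four right sides are $\ell,\ell,\ell,2\ell$. This proves part 3.

### 6.2 The true value

**Lemma 3.** For every joint law of a non-vertical line $\Lambda$ and a point $P\in\Lambda$,
$$3H(P\Lambda)-2H(P)-2H(\Lambda)\le\log(q+3q^{2/3}).$$

*Proof.* Let $P_1,P_2,P_3$ be conditionally independent copies of $P$ given $\Lambda$, and let $p_a=\Pr(P=a)$. The left side equals $H(\Lambda P_1P_2P_3)-\frac23\sum_iH(P_i)$. By Jensen's inequality, it is at most
$$\log\sum_{\text{lines}}\ \sum_{a,b,c\text{ on the line}}(p_ap_bp_c)^{2/3}.$$

For three distinct points, use $(p_ap_bp_c)^{2/3}\le(p_ap_b+p_bp_c+p_ap_c)/3$. Two distinct points lie on at most one line, so these terms total at most $(q-2)\sum_{a\ne b}p_ap_b$. The terms with $a=b=c$ total $q\sum_ap_a^2$. These two groups together contribute at most $q$.

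The terms with exactly two distinct points total at most
$$3\sum_ap_a^{4/3}\sum_bp_b^{2/3}\le3q^{2/3}.\qquad∎$$

*Upper bound.* Apply the outer bound of Theorem 2. We have $R_c\le I(WU;Y_2)=\frac12I(WU;\Lambda)\le\ell$. Hence $R_c=\ell$ forces $H(\Lambda|WU)=0$.

Write $h=H(P\Lambda|W)$, $h_P=H(P|W)$ and $h_\Lambda=H(\Lambda|W)$. Then $I(U;Y_1|W)\ge h_\Lambda$ and $I(X;Z_1|WP)\le\ell+h-h_P$. So (8) gives
$$R_1\le h-h_\Lambda,\qquad R_1\le h-h_P,\qquad R_1\le\ell+h-h_P-h_\Lambda .$$
Add these and apply Lemma 3 conditionally on $W$. The result is
$$3R_1\le2\ell+\log(1+3q^{-1/3}).$$

*Lower bound.* Take independent uniform inputs and $U=\Lambda$. Let $W$ reveal nothing, reveal $P$, or reveal $\Lambda$, each with probability $1/3$. The choice is independent of the inputs and is included in $W$. Then
$$I(WU;Y_2)=\ell,\qquad \Gamma_{\rm in}=H(\Lambda|W)=\ell,$$
$$I(XP;Y_1|WU)=\tfrac23\ell,\qquad I(X;Z_1|WP)=\tfrac53\ell .$$
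Thus $(R_c,R_1)=(\ell,\frac23\ell)$ satisfies (8) with $\Gamma=\Gamma_{\rm in}$. This proves part 2.

### 6.3 The earlier inner bounds

We first record a single-letter fact. If an incident point and line are independent, then one of them is constant, because two distinct lines cannot share two points. In that case $H(P\Lambda)\le\ell$.

Fix $\varepsilon>0$. By compactness, $I(P;\Lambda)$ is bounded away from zero on the set of laws with $H(P\Lambda)\ge\ell+\varepsilon$. So there is a finite $\lambda\ge0$ such that every law on incident pairs satisfies
$$H(P\Lambda)\le\ell+\varepsilon+\lambda I(P;\Lambda).\tag{10}$$

From now on, $X,P,\Lambda,Y_1,Y_2$ denote $k$-tuples, and rates are per channel use. Put $\eta=\ell-R_c$. We show that every region used to define $\mathcal R_{\rm old}$ satisfies $\eta\ge0$ and
$$\Sigma\le\tfrac32\ell+\varepsilon+(2+\lambda)\eta.\tag{11}$$
This inequality is affine in the rates and independent of $k$, so it passes to the closed convex hull. Setting $\eta=0$ and letting $\varepsilon\to0$ then proves part 1.

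For any auxiliary $V$,
$$I(V;Y_2)\le k\ell-\tfrac12H(\Lambda|V),\qquad I(V;Y_2|P)\le\tfrac12k\ell.\tag{12}$$
To prove this, let $\mathcal E$ be the set of unerased positions. Then $I(V;Y_2)=H(\Lambda_{\mathcal E}|\mathcal E)-H(\Lambda_{\mathcal E}|V\mathcal E)$. The first term is at most $k\ell$. The second is at least $\frac12H(\Lambda|V)$, by subadditivity and because $\mathcal E$ and its complement have the same law. The other bound in (12) follows from $H(\Lambda_{\mathcal E}|P\mathcal E)\le\frac12k\ell$.

Relay 2 does not affect the channel. If it uses CF, then (4) lets us delete $K_2$ and $\hat Z_2$, as in Step 1 of Section 3. Three cases remain.

**Case 1: relay 1 uses DF.** We claim that, for some $W$ and $U$,
$$
\begin{aligned}
kR_c&\le I(WU;Y_2)-I(U;P|W),\\
k\Sigma&\le I(WU;Y_2)+H(Y_1|WU),\\
k\Sigma&\le H(X|WP).
\end{aligned}\tag{13}
$$
For [1, Theorem 9] and [5, Theorem 1], these follow directly from the stated inequalities, with $W$ equal to their $V$.

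For the system (1)–(3), put
$$W=V_0,\qquad U'=(U_1,U_3),\qquad U''=(U_2,U_4),\qquad U=(U_0,U'').$$
Also put $\iota_0=I(U_0;P|W)$ and $\pi=I(PU';U''|\Omega)$. The chain rule and (1) give
$$a_0+a_2+a_4\ge I(U;P|W),\qquad\textstyle\sum_ia_i\ge\iota_0+\pi.$$
Since $Z_1=X$ and $Y_1$ is a function of $(X,P)$, conditions (2) and (3) give
$$
\begin{aligned}
t_0+t_2+t_4&\le I(WU;Y_2),\\
t_1+t_3&\le I(PU';Y_1|\Omega)\le\pi+H(Y_1|WU),\\
t_0+t_1+t_3&\le\iota_0+I(U_0U';X|WP),\\
t_2+t_4&\le I(U'';Y_2|\Omega)\le\pi+H(X|\Omega PU').
\end{aligned}
$$
Recall that $kR_c\le s_0+s_2+s_4$ and $k\Sigma\le\sum_is_i$, with $s_i=t_i-a_i$. The three claims in (13) follow, respectively, from the first line, the sum of the first two lines, and the sum of the last two lines.

By (12) and the first claim,
$$I(U;P|W)+\tfrac12H(\Lambda|WU)\le k\eta.$$
Hence $H(\Lambda|WU)\le2k\eta$ and $I(P;\Lambda|W)\le2k\eta$. The other two claims now give
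$$k\Sigma\le k\ell+2k\eta+H(P|W\Lambda),\qquad k\Sigma\le k\ell+H(\Lambda|WP).$$
Adding them yields $2k\Sigma\le2k\ell+2k\eta+H(P\Lambda|W)$.

Apply (10) to coordinate $i$, conditionally on $(W,P^{i-1},\Lambda^{i-1})$, and sum over $i$. The chain rule for entropy gives
$$\sum_iI(P_i;\Lambda_i|WP^{i-1}\Lambda^{i-1})\le I(P;\Lambda|W).$$
Therefore $H(P\Lambda|W)\le k(\ell+\varepsilon+2\lambda\eta)$, and (11) follows.

**Case 2: relay 1 uses CF.** The source's auxiliaries are then independent of $P$. By (3) and the second bound in (12), $R_c\le\ell/2$, so $\eta\ge\ell/2$. The source alphabet has $q^2$ letters, so $\Sigma\le2\ell\le\frac32\ell+\eta$. Thus (11) holds.

**Case 3: distributed decode–forward.** Let $U_{\rm rel},U_1,U_2$ be the auxiliaries of relay 1 and of the two destinations. Put $V=(Q,U_2)$.

Apply (5) to destination 2 alone. This gives $kR_c\le I(V;Y_2)$, so $H(\Lambda|V)\le2k\eta$ by (12).

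Next apply (5) to relay 1 and both destinations, and use
$$H(U_{\rm rel}U_1U_2|PQ)\le H(U_2|PQ)+H(X|PV)+H(U_{\rm rel}|PXQ)+H(U_1|Y_1Q).$$
This yields
$$
\begin{aligned}
k\Sigma&\le H(U_2|PQ)-H(U_2|Y_2Q)+H(X|PV)\\
&\le I(V;Y_2|P)+k\ell+H(\Lambda|V)\\
&\le\tfrac32k\ell+2k\eta .
\end{aligned}
$$
So (11) holds in this case too. This proves Theorem 3. ∎
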